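\documentclass[12pt]{article}

\usepackage[margin = 2.90cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ce}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A sharp threshold for small spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\rho(r,n)$ be the least possible value of the largest pairwise inner product among $n$ unit vectors in $\R^r$. Balla showed that $\rho(r,2r+k) = \Omega(k^{1/3}/r)$ for $1 \leq k \leq r$. We prove that
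\[
\rho(r,2r+k) = (1+o(1)) \min\left\{ \frac{\sqrt{k/2}}{r},\ \frac{1}{2r^{3/4}} \right\}
\]
for all $1 \ll k \ll r^{3/4}$, and that this formula fails as soon as $k = \Omega(r^{3/4})$. Thus the maximum number of unit vectors with pairwise inner products at most $cr^{-3/4}$ jumps from $2r + (2c^2+o(1))\sqrt{r}$ to $2r + \Theta(r^{3/4})$ at $c = 1/2$. Below this threshold every code of size at least $2r$ is nearly antipodal, while above it better codes come from affine planes. For larger $k$, we improve Balla's inequality to one which is asymptotically tight when $r \ll k \ll r^{4/3}$.
\end{abstract}

\section{Introduction}

A \emph{spherical $[-1,\alpha]$-code} is a set of unit vectors whose pairwise inner products are at most $\alpha$. We write $M(r,\alpha)$ for the largest size of such a code in $\R^r$ and, dually, we put
\[
\rho(r,n) = \min_{v_1,\ldots,v_n \in S^{r-1}} \max_{i \neq j} \inprod{v_i}{v_j}.
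\]
Finding $\rho$ is the classical problem of packing equal caps on a sphere. Rankin \cite{R55} solved it for $n \leq 2r$ and showed that $M(r,0) = 2r$, but little is known beyond this point; see \cite{CLL24} for a recent account.

Bukh and Cox \cite{BC20} constructed antipodal codes which give $\rho(r,2r+k) \leq (1+o(1))\sqrt{k/2}/r$ when $k \to \infty$ and $r$ is sufficiently large in terms of $k$. In the other direction, Balla \cite{B23} proved that
\begin{equation} \label{eq_balla}
\rho(r,2r+k) \geq \frac{\left(\frac{8}{27}k+1\right)^{1/3}-1}{2r+k},
\end{equation}
and hence that $M(r,\alpha) = (2+o(1))r$ for $0 \leq \alpha \ll r^{-2/3}$. He observed that \eqref{eq_balla} has the right order when $k = \Theta(r)$, and conjectured that it also does when $r$ is large in terms of $k$. Our main result determines $\rho(r,2r+k)$ asymptotically for all $1 \ll k \ll r^{3/4}$. It improves \eqref{eq_balla} by an unbounded factor throughout this range, so in particular the conjecture is false.

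\begin{theorem} \label{main}
If $k \to \infty$ and $k = o(r^{3/4})$ as $r \to \infty$, then
\[
\rho(r,2r+k) = (1+o(1)) \min\left\{ \frac{\sqrt{k/2}}{r},\ \frac{1}{2r^{3/4}} \right\}.
\]
Moreover, for every $\eps > 0$ there is a $\delta > 0$ such that $\rho(r,2r+k) \geq (1/2+\delta)r^{-3/4}$ whenever $k \geq \eps r^{3/4}$ and $r$ is sufficiently large.
\end{theorem}

The two terms in the minimum agree at $k = \sqrt{r}/2$. From there on, further points can be added at no asymptotic cost, until $k$ reaches the order $r^{3/4}$. For the function $M$, this plateau becomes a jump.

\begin{corollary} \label{cor_jump}
Fix $\delta > 0$. If $\alpha r \to \infty$ and $\alpha \leq (1/2-\delta)r^{-3/4}$, then
\[
M(r,\alpha) = 2r + (2+o(1))\alpha^2r^2.
\]
On the other hand, $M\left(r,(1/2+\delta)r^{-3/4}\right) = 2r + \Theta(r^{3/4})$.
\end{corollary}

The jump reflects a change of structure. The main step towards Theorem~\ref{main} is to show that, all the way up to the threshold, a code with at least $2r$ points is close to being antipodal.

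\begin{theorem} \label{stability}
For every $\delta > 0$ there is a $C$ with the following property. If $0 \leq \alpha \leq (1/2-\delta)r^{-3/4}$ and $\Ce$ is a spherical $[-1,\alpha]$-code in $\R^r$ with $|\Ce| \geq 2r$, then
\[
\sum_{u \in \Ce} \min_{v \in \Ce} \|u+v\|^2 \leq C(1+\alpha r)^2.
\]
\end{theorem}

The constant $1/2$ is best possible here too. Indeed, Lemma~\ref{plane} below, with $s=1$, gives codes with at least $2r$ points and $\alpha = (1/2+o(1))r^{-3/4}$ in which all inner products tend to $0$.

For $k$ beyond the range of Theorem~\ref{main}, a much shorter argument gives the following improvement of \eqref{eq_balla}, which reveals a second plateau.

\begin{theorem} \label{large}
For all $r \geq 2$ and $k \geq 1$, the number $\rho = \rho(r,2r+k)$ satisfies
\[
\frac{\rho}{1-\rho} \geq \frac{\left(1 + k(r+k)(2r+k)/r^2\right)^{1/3}-1}{2r+k}.
\]
If $k/r \to \infty$ and $k \leq (1-\delta)r^{4/3}$ for some fixed $\delta>0$, then $\rho = (1+o(1))r^{-2/3}$.
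\end{theorem}

\begin{remark} \label{rem_dmm}
For $1 \ll k \ll r$, Theorem~\ref{large} gives $\rho \geq (1-o(1))(k/4)^{1/3}/r$, and this constant cannot be increased. For every power $N$ of $4$, de Caen, Mathon, and Moorhouse \cite{CMM95} constructed a connected $(N-1)$-regular graph on $n = N^2/2$ vertices whose second eigenvalue is $\sqrt{N}-1$, with multiplicity $(N-2)(N+\sqrt{N})/4$. If $B$ is its adjacency matrix and $J$ is the all-ones matrix, then $I + \sqrt{N}J/n - B/(\sqrt{N}-1)$ is a multiple of the Gram matrix of a code with $\alpha \sim \sqrt{N}/n$ and $k \sim N^{3/2}/2$. Here $k = \Theta(r^{3/4})$ and $\alpha \sim (k/4)^{1/3}/r$.
\end{remark}

Our proofs use several ideas from earlier work. As in \cite{B23}, we compare the rank of a Gram matrix with its Frobenius norm, and we test positive semidefiniteness on vectors built from its rows. The trace of the cube and the Schur product theorem are used as in work on the second eigenvalue of dense graphs by Ihringer \cite{I22} and by Balla, R\"aty, Sudakov, and Tomon \cite{BRST23}. Lemma~\ref{key} is a weighted, one-sided relative of the first moment bound of Bukh and Cox \cite{BC20}.

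\section{Proofs}

We start with the constructions. Adding a new coordinate together with its two unit vectors, or deleting a point, preserves the property of being a $[-1,\alpha]$-code when $\alpha \geq 0$. Therefore
\begin{equation} \label{eq_mono}
\rho(r,2r+k) \leq \rho(r_0,2r_0+k_0) \quad \text{whenever } r_0 \leq r \text{ and } 0 \leq k \leq k_0.
\end{equation}
In the next two lemmas, a \emph{line} is one of the $q^2$ non-vertical lines in $\F_q^2$. The first lemma applies the method of Bukh and Cox \cite{BC20} to a variant of the Steiner frames of Fickus, Mixon, and Tremain \cite{FMT12}.

\begin{lemma} \label{antipodal}
Let $q$ be a prime and let $N$ be a positive multiple of $2^{\lceil \log_2 q \rceil}$. Then
\[
\rho\left(q^2(N-1),\, 2q^2N\right) \leq \frac{1}{(q-1)N}.
\]
\end{lemma}

\begin{proof}
Using a Sylvester Hadamard matrix, choose $q$ pairwise orthogonal vectors in $\{\pm1\}^N$, one for each slope. For a line $\ell$, let $h_\ell$ be the vector of its slope and let $K_\ell$ be the $\F_q^2 \times \F_q^2$ adjacency matrix of the clique on $\ell$. The matrix $B = \sum_\ell K_\ell \otimes h_\ell h_\ell^\T$ has zero diagonal and entries in $\{0,\pm1\}$. Distinct summands have product zero, so the largest eigenvalue of $B$ is $(q-1)N$, with multiplicity $q^2$. Hence $I - B/((q-1)N)$ is the Gram matrix of $q^2N$ unit vectors in dimension $q^2(N-1)$. Take these vectors and their negatives.
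\end{proof}

\begin{lemma} \label{plane}
Let $q$ be a prime and let $s$ be an integer with $1 \leq s < q/2-1$. Then
\[
\rho\left(q^2-sq+1,\, 2q^2-sq\right) \leq \frac{\frac12 q^{-3/2} + 4sq^{-2}}{1-(2s+2)/q}.
\]
\end{lemma}

\begin{proof}
Let $P = \{(x,y) \in \F_q^2 : y-x^2 \notin \{1,\ldots,s\}\}$. Then $|P| = q^2-sq$ and every line contains at least $q-2s$ points of $P$. For a line $\ell$, define $z_\ell = q^{-1/2}(\one_{\ell \cap P} - \one_P/q) \in \R^P$, so that
\[
q\inprod{z_\ell}{z_{\ell'}} = |\ell \cap \ell' \cap P| - \frac{|\ell \cap P| + |\ell' \cap P|}{q} + \frac{|P|}{q^2}.
\]
This is at most $4s/q$ if $\ell \neq \ell'$ and at least $q-2s-2$ if $\ell = \ell'$. Put $\beta = \frac12 q^{-3/2}$ and consider the vectors $(\one_p,\sqrt{\beta})$ for $p \in P$ and $-(z_\ell,\sqrt{\beta})$ for all lines $\ell$. Two points have inner product $\beta$, a point and a line have inner product at most $q^{-3/2}-\beta = \beta$, and two lines have inner product at most $\beta + 4sq^{-2}$. Normalizing the vectors gives the result.
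\end{proof}

We now turn to lower bounds. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $X \preceq Y$ if $Y-X$ is positive semidefinite. For $\beta > 0$, call a symmetric matrix $A$ \emph{$\beta$-admissible} if it has nonnegative entries, has zero diagonal, and satisfies $A \preceq I + \beta J$. This property passes to principal submatrices. Given a spherical $[-1,\alpha]$-code in $\R^r$ with $0<\alpha<1$, we divide its Gram matrix by $1-\alpha$ and write the result as
\[
G = I + \beta J - A, \qquad \beta = \frac{\alpha}{1-\alpha}.
\]
Then $A$ is $\beta$-admissible and $G$ has rank at most $r$.

For any $\beta$-admissible matrix $A$ of order $n$, with eigenvalues $\mu_1 \geq \dots \geq \mu_n$, we put
\[
\lambda = \beta n, \qquad \Lambda = 1+\lambda, \qquad \Delta = n - \tr(A^2).
\]
Note that $\mu_2 \leq 1$ and, by the Perron--Frobenius theorem, $\|A\| = \mu_1 \leq \Lambda$. Let $\phi(x) = |1-x|(1+x)^2$. Since $\tr(A) = 0$ and $\tr(A^3) \geq 0$, we have $\sum_i (1-\mu_i)(1+\mu_i)^2 \leq \Delta$. Only the first term can be negative, so
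\begin{equation} \label{eq_cubic}
0 \leq \sum_{i:\, \mu_i \leq 1} \phi(\mu_i) \leq \Delta + \lambda(2+\lambda)^2 \leq \Delta + 4\Lambda^3.
\end{equation}

The following inequality will be applied three times: to bound negative eigenvalues, to show that nearly antipodal pairs interact weakly, and to obtain the final constant.

\begin{lemma} \label{key}
Let $\tau,\gamma>0$, let $\eta_1,\ldots,\eta_m \in [0,\tau]$ have sum $h$, and let $W$ be a symmetric $m \times m$ matrix with nonnegative entries such that $W \preceq \diag(\eta) + \gamma J$. Then every positive semidefinite $K$ satisfies
\[
\sum_{i,j} W_{ij}|K_{ij}| \leq \sqrt{\tau^2+\gamma h}\, \tr(K) + (\tau+\gamma m)\sqrt{\xi \tr(K)}, \quad \text{where } \xi = \frac1m \sum_{i:\, K_{ii}>0} \frac{(K^2)_{ii}}{K_{ii}}.
\]
If $K$ is an orthogonal projection, then $\xi \leq 1$.
\end{lemma}

\begin{proof}
The last assertion is clear. Assume that $K \neq 0$ and restrict all sums to indices with $K_{ii}>0$, since the other rows of $K$ vanish. Put $t = \tr(K)$, $\theta = \sqrt{\tau^2+\gamma h}$, $L = \tau+\gamma m$, and $\sigma = \theta\sqrt{\xi/t}$. Let $c_i = 1+\eta_i/\sigma$ and $w_i = \sqrt{c_iK_{ii}}$. The matrix with entries $K_{ij}^2/(w_iw_j)$ is positive semidefinite by the Schur product theorem. Since $2/(w_iw_j) \leq 1/K_{ii} + 1/K_{jj}$, we obtain
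\[
\sum_{i,j} W_{ij}\frac{K_{ij}^2}{w_iw_j} \leq \sum_i \frac{\eta_iK_{ii}}{c_i} + \gamma\sum_{i,j} \frac{K_{ij}^2}{K_{ii}} \leq \sigma t + L\xi.
\]
We also have
\[
\sum_{i,j} W_{ij}w_iw_j \leq \sum_i \eta_ic_iK_{ii} + \gamma \Big(\sum_i w_i\Big)^2 \leq \left(\tau+\frac{\tau^2}{\sigma}\right)t + \gamma t\sum_i c_i \leq t\left(L+\frac{\theta^2}{\sigma}\right).
\]
The product of these two bounds is $(\theta t + L\sqrt{\xi t})^2$, so Cauchy--Schwarz completes the proof.
\end{proof}

For an index $u$, define $a(u) = \max_v A_{uv}$ and $s(u) = \sum_v A_{uv}^2$. When $\beta$ is small, a value of $a(u)$ near $1$ means that $u$ has a nearly antipodal partner. The next two lemmas show that a lack of such partners forces $\Delta$ or $\lambda$ to be large. The second of them is the source of the constant $1/2$.

\begin{lemma} \label{deficit}
Every $\beta$-admissible matrix satisfies $\sum_u (1-a(u)^2) \leq 7\sqrt{\Lambda}\,\Delta + 100\Lambda^4$.
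\end{lemma}

\begin{proof}
We estimate $\|A^2-I\|_F^2$ in two ways. Since $((A^2)_{vw})^2 \geq \sum_u A_{uv}^2A_{uw}^2$ for $v \neq w$ and $\sum_v A_{uv}^4 \leq a(u)^2s(u)$, we have
\begin{equation} \label{eq_four_lower}
\|A^2-I\|_F^2 \geq \sum_u \Big( (s(u)-1)^2 + s(u)\big(s(u)-a(u)^2\big) \Big).
\end{equation}
Next, let $\nu_1 \geq \nu_2 \geq \cdots$ be the absolute values of the eigenvalues below $-2\sqrt{\Lambda}$. Apply Lemma~\ref{key} with $W = A$, $\eta_i = \tau = 1$, $\gamma=\beta$, and $K$ the projection onto the span of the first $j$ corresponding eigenvectors. This gives $j\nu_j \leq j\sqrt{\Lambda} + \Lambda\sqrt{j}$, and hence $\nu_j \leq 2\Lambda/\sqrt{j}$. For $-2\sqrt{\Lambda} \leq \mu \leq 1$ we have $(\mu^2-1)^2 \leq 3\sqrt{\Lambda}\,\phi(\mu)$, so \eqref{eq_cubic} yields
\begin{equation} \label{eq_four_upper}
\|A^2-I\|_F^2 \leq 3\sqrt{\Lambda}\,(\Delta+4\Lambda^3) + \Lambda^4 + \sum_j \nu_j^4, \qquad \text{where } \nu_j^4 \leq \frac{16\Lambda^4}{j^2}.
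\end{equation}
By considering whether $s(u) \geq 1/2$, we see that each summand in \eqref{eq_four_lower} is at least $(s(u)-a(u)^2)/2$. Thus $\sum_u (1-a(u)^2) \leq \Delta + 2\|A^2-I\|_F^2$. The result follows from \eqref{eq_four_upper} and $\Delta \leq \sqrt{\Lambda}\,(\Delta+4\Lambda^3)$.
\end{proof}

\begin{lemma} \label{no_pairs}
Consider a sequence of admissible matrices with entries at most $9/10$, along which $\lambda \to \infty$ and $\beta\Delta$ is bounded above. Then
\[
1/\beta \leq (1+o(1))\left(\lambda^3 + |\mu_n|^3\right).
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda^3 \leq 1/\beta$, that is, $\lambda^4 \leq n$. Then $\beta \to 0$, and \eqref{eq_cubic} gives $\sum_i \phi(\mu_i) = O(n/\lambda)$. It suffices to prove that
\begin{equation} \label{eq_sandwich}
n - o(n) \leq \|A^2-I\|_F^2 \leq \lambda^4 + \lambda|\mu_n|^3 + o(n).
\end{equation}

For each $\eps>0$ there is a $C_\eps$ such that $|x^2-1| + |x^3-x| \leq \eps + C_\eps\phi(x)$ for all real $x$. Consequently,
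\[
\sum_u |s(u)-1| \leq \sum_i |\mu_i^2-1| = o(n) \qquad \text{and} \qquad \sum_i |\mu_i^3-\mu_i| = o(n).
\]
Fix $0<\sigma<1/2$ and let $F$ be the adjacency matrix of the graph whose edges are the $uv$ with $A_{uv} \geq \sigma$. If $u$ had a set $S$ of $N = \lceil 2/\sigma^2 \rceil$ neighbors, then testing admissibility on $\one_u + \sigma\one_S$ would give $2\sigma^2N \leq 1+\sigma^2N+o(1)$, which is false. So the graph has bounded degree, whence $\|F\| = O(1)$ and $\tr(F(A^3-A)) = o(n)$. Counting walks of the forms $uxuv$ and $uvxv$, we find that every edge $uv$ satisfies
\[
(A^3-A)_{uv} \geq A_{uv}\left(s(u)+s(v)-A_{uv}^2-1\right) \geq \sigma/10 - |s(u)-1| - |s(v)-1|.
\]
Hence there are $o(n)$ edges, and all but $o(n)$ indices $u$ satisfy $a(u)<\sigma$ and $s(u) \geq 1-\sigma$. As $\sigma$ is arbitrary, \eqref{eq_four_lower} gives the first inequality in \eqref{eq_sandwich}.

For the second, we claim that $\nu_1+\dots+\nu_j \leq (1+o(1))\lambda$ whenever $j$ is bounded. Let $Z$ be the $n \times j$ matrix whose columns are the corresponding orthonormal eigenvectors. Fix an $\eps$-net of $S^{j-1}$ and obtain $Z'$ from $Z$ by moving the direction of each nonzero row to a nearest point of the net, keeping its length. Then $\|Z-Z'\|_F \leq \eps\sqrt{j}$. Grouping the rows by their net points, we see that the columns of $Z'$ lie in the span of $O(1)$ nonnegative unit vectors $x_c$ with disjoint supports. Let $\Pi$ be the projection onto this span, so that $\|Z-\Pi Z\|_F \leq \eps\sqrt{j}$. The matrix $G = I+\beta J-A$ satisfies $0 \preceq G \preceq 2\Lambda I$ and $x_c^\T Gx_c \leq 1+\beta|\operatorname{supp}(x_c)|$. Therefore
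\[
\sqrt{\nu_1+\dots+\nu_j} \leq \|G^{1/2}Z\|_F \leq \|G^{1/2}\Pi\|_F + \eps\sqrt{2j\Lambda} \leq \sqrt{\lambda+O(1)} + \eps\sqrt{2j\Lambda},
\]
which proves the claim. For every fixed $j$ we now have $\sum_i \nu_i^4 \leq (1+o(1))\lambda|\mu_n|^3 + 16\Lambda^4/j$. Since $j$ is arbitrary and the first term in \eqref{eq_four_upper} is $O(n/\sqrt{\lambda})$, we obtain \eqref{eq_sandwich}.
\end{proof}

In the next four lemmas, we consider a sequence of codes of size $n = 2r+k$ in $\R^r$ such that
\begin{equation} \label{eq_standing}
k \geq 0, \qquad \lambda \to \infty, \qquad 2\beta\lambda^3 = \frac{2\lambda^4}{n} \to \kappa \in [0,1].
\end{equation}
In particular $\beta \to 0$. The threshold $\alpha \sim \frac12 r^{-3/4}$ corresponds to $\kappa = 1$.

Call $\{u,v\}$ a \emph{pair} if $A_{uv} \geq 9/10$. Distinct pairs are disjoint once $\beta$ is small, as one sees by testing admissibility on a vector with nonzero entries $\sqrt2,1,1$. The pairs and the remaining singletons partition the code into \emph{classes}. Let $e_i$ be the normalized indicator vector of the class $i$. For a pair $i = \{u,v\}$, define
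\[
o_i = (\one_u-\one_v)/\sqrt2, \qquad a_i = A_{uv}, \qquad \eta_i = \max(0,1-a_i).
\]
Since $a_i \leq 1+2\beta$, we have $1-a_i = \eta_i+O(\beta)$. For a singleton $i$, let $\eta_i = 1$. The sum $H = \sum_i \eta_i$ measures how far the code is from being antipodal.

Define $W_{ij} = e_i^\T Ae_j$ for $i \neq j$ and $W_{ii} = 0$. Since $W$ is nonnegative and entrywise at most a compression of $A$, we have $\|W\| \leq \Lambda$. Testing admissibility on $\sum_i x_ie_i$ gives
\begin{equation} \label{eq_quotient}
x^\T Wx \leq \sum_i \eta_ix_i^2 + 2\beta\Big(\sum_i x_i\Big)^2
\end{equation}
whenever $x$ is nonnegative or is supported on pairs.

Now fix $\tau \in (0,1/10]$; implicit constants may depend on $\tau$. Let $T$ be the set of pairs with $\eta_i \leq \tau$, let $m = |T|$, and let $L$ be the set of all other classes. Let $X'$ be the union of the classes in $L$ and let $A'$ be the principal submatrix of $A$ on $X'$, with parameters $n',\lambda',\Lambda',\Delta'$. Thus $n = 2m+n'$ and $n' \leq 2H/\tau$. Finally, put
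\[
h = \sum_{i \in T}\eta_i, \qquad h' = \sum_{j \in L}\eta_j, \qquad p = \sum_{i,j \in T}W_{ij}^2, \qquad b = \sum_{i \in T,\, j \in L}W_{ij}^2,
\]
and $b^* = \sum_{i \in T,\, u \in X'}(e_i^\T A\one_u)^2$. Observe that $b^* \leq 2b$. If $\tau = 1/10$, then $L$ consists of singletons and $b^* = b$.

\begin{lemma} \label{rank}
For $\omega \in \{1,2\}$, we have
\begin{equation} \label{eq_rank}
2k + \Delta' + \left(4\omega-(1+\omega^2)\tau\right)h \leq (1+\omega)^2p + 2(1+\omega)b^* + O(\lambda).
\end{equation}
Moreover, $\Delta \leq -2k$ and
\begin{equation} \label{eq_rows}
(2-\tau)p \leq h + (1+o(1))\lambda^3, \qquad (2-\tau)p + b \leq h + O(\lambda^3).
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be any $n \times n$ matrix. Since $I-A \preceq G$, the matrix $R^\T(I-A)R$ has at least $n-r$ nonpositive eigenvalues, so
\[
\|2I-R^\T(I-A)R\|_F^2 \geq 4(n-r) = 2n+2k.
\]
Taking $R = I$ gives $\Delta \leq -2k$. Next, let the columns of $R$ be $o_i$ and $\sqrt{\omega}\,e_i$ for $i \in T$, together with $\one_u$ for $u \in X'$. We have $o_i^\T Ae_i = 0$. Also, since $A$ is nonnegative, replacing $o_i$ by $e_i$ can only increase the absolute value of an entry of $R^\T AR$. Therefore
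\[
2n+2k \leq \sum_{i \in T}\left((1-a_i)^2 + (2-\omega(1-a_i))^2\right) + (2n'-\Delta') + (1+\omega)^2p + 2(1+\omega)b^*,
\]
which implies \eqref{eq_rank}.

Finally, let $S$ be $T$ or $T \cup L$, and put $d_i = \sum_{j \in S}W_{ij}$ for $i \in T$. Applying \eqref{eq_quotient} to $\one_i + \sum_{j \in S}W_{ij}\one_j$ gives
\[
\sum_{j \in S}(2-\eta_j)W_{ij}^2 \leq \eta_i + 2\beta(1+d_i)^2.
\]
As $\|W\| \leq \Lambda$, we have $\sum_{i \in T}(1+d_i)^2 \leq (1+\Lambda)^2|S|$. Summing over $i \in T$ and using $2\beta m \leq \lambda$ proves both parts of \eqref{eq_rows}.
\end{proof}

To exploit \eqref{eq_rank} with $\omega = 1$, we need $p$ to be smaller than $h$ by a constant factor, up to a small error. The next lemma provides this for every $\kappa<1$.

\begin{lemma} \label{interaction}
If $H = O(1/\beta)$, then
\[
p \leq \left(\frac{3+\kappa}{4}+3\tau\right)h + O(\lambda^2) \qquad \text{and} \qquad b \leq \tau h' + O(\lambda^2).
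\]
\end{lemma}

\begin{proof}
The hypothesis gives $\lambda' = O(1)$ and $m \sim n/2$. If $2\beta h \geq (1+\kappa)/2$, then
\[
\lambda^3 \leq \left(\frac{2\kappa}{1+\kappa}+o(1)\right)h \leq \left(\frac{1+\kappa}{2}+o(1)\right)h,
\]
and the bound on $p$ follows from the first part of \eqref{eq_rows}. Otherwise, $\theta = \sqrt{\tau^2+2\beta h}$ is at most $\tau+(3+\kappa)/4$. Restrict $W$ and $\eta$ to $T$ and define
\[
K = \diag(\eta) + 2\beta J - W + \frac{16\lambda^2}{\tau^2m}I,
\]
which is positive semidefinite by \eqref{eq_quotient}. We have $\tr(K) = h+O(\lambda^2)$. The diagonal entries of $K$ are eventually at most $1$, so $\|K\|_F^2 \leq h+p+O(\lambda^2)$. In the notation of Lemma~\ref{key}, with $\gamma = 2\beta$, we have $\xi \leq \tau^2\|K\|_F^2/(16\lambda^2)$ and $\tau+\gamma m \leq 2\lambda$. That lemma gives
\[
p - \lambda\Lambda \leq \sum_{i,j \in T}W_{ij}|K_{ij}| \leq \theta h + \frac{\tau}{2}(h+p) + O(\lambda^2).
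\]
This implies $p \leq 2h+O(\lambda^2)$, and substituting this on the right gives the bound on $p$.

For $j \in L$, let $d_j = \sum_{i \in T}W_{ij}$ and $b_j = \sum_{i \in T}W_{ij}^2$. Applying \eqref{eq_quotient} to the vector $\one_j + \tau^{-1}\sum_{i \in T}W_{ij}\one_i$ gives $b_j/\tau \leq \eta_j + 2\beta(1+d_j/\tau)^2$, so that $b \leq \tau h' + O(1+\beta\|d\|^2)$. Now apply \eqref{eq_quotient} to the vector which equals $d$ on $L$ and the constant $t = 1+2\lambda'$ on $T$. We obtain
\[
2t\|d\|^2 \leq \|d\|^2 + t^2m + 4\lambda'\|d\|^2 + 4\beta t^2m^2.
\]
Hence $\|d\|^2 = O(\lambda n)$, and the bound on $b$ follows.
\end{proof}

\begin{lemma} \label{structure}
If $\kappa<1$, then $H = O(\lambda^2)$. If $\kappa = 1$, then $k = o(\lambda^3)$.
\end{lemma}

\begin{proof}
First take $\tau = 1/10$. By \eqref{eq_rank} with $\omega = 2$ and the second part of \eqref{eq_rows},
\[
\Delta' + 7h \leq 9p+6b+O(\lambda) \leq 6h+O(\lambda^3).
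\]
Since $\Delta' \geq -4\Lambda^3$ by \eqref{eq_cubic}, both $h$ and $\Delta'$ are $O(\lambda^3)$, and hence $O(1/\beta)$. By passing to subsequences, we may assume that $\lambda'$ either tends to infinity or is bounded.

Suppose that $\lambda' \to \infty$. Lemma~\ref{no_pairs} applies to $A'$, so by interlacing we have $1/\beta \leq (1+o(1))(\lambda^3+|\mu_n|^3)$, where $\mu_n$ is the least eigenvalue of $A$. On the other hand, $\phi(\mu_n) = |\mu_n|^3+O(\lambda^2)$, so \eqref{eq_cubic} and $\Delta \leq -2k$ give $|\mu_n|^3 \leq (1+o(1))\lambda^3-2k$. Together these yield $1+2\beta k \leq \kappa+o(1)$. Thus $\kappa = 1$ and $k = o(1/\beta) = o(\lambda^3)$, as required.

Suppose instead that $\lambda'$ is bounded. Then $H = h+n' \leq C/\beta$ for some constant $C$. As $H$ does not depend on $\tau$, we may now take an arbitrary fixed $\tau \in (0,1/10]$, for which $\Lambda' \leq 1+2C/\tau$. Every $u$ in a class $j \in L$ satisfies $1-a(u)^2 \geq \eta_j/10$, and this remains true if $a(u)$ is computed in $A'$. Lemma~\ref{deficit} therefore gives $\Delta' \geq c\sqrt{\tau}\,h'-O(1)$, where $c>0$ depends only on $C$. Substituting this and Lemma~\ref{interaction} into \eqref{eq_rank} with $\omega = 1$, we obtain
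\[
2k + \left(c\sqrt{\tau}-8\tau\right)h' + (1-\kappa-14\tau)h \leq O(\lambda^2).
\]
If $\kappa<1$, then both coefficients are positive for small $\tau$, and so $H = O(\lambda^2)$. If $\kappa = 1$, then $k \leq 7\tau C/\beta + O(\lambda^2)$ for every small $\tau$, and so $k = o(\lambda^3)$.
\end{proof}

It remains to find the leading constant when $\kappa<1$. For this we eliminate $X'$ by taking a Schur complement, and then apply Lemma~\ref{key} to the linear dependencies of the code.

\begin{lemma} \label{constant}
If $\kappa<1$, then $k \leq (1/2+o(1))\lambda^2$.
\end{lemma}

\begin{proof}
Fix $\tau \in (0,1/10]$. By Lemma~\ref{structure}, $h$ and $n'$ are $O(\lambda^2)$, so $\beta h$ and $\lambda'$ are $O(1/\lambda)$. Put $\eps = \lambda^{-1/4}$ and $\zeta = \lambda'/\eps^2 = o(1)$. Write vectors as $z = (x,y)$, where $y$ is indexed by $X'$, and let
\[
A = \begin{pmatrix} A_0 & B \\ B^\T & A' \end{pmatrix}, \qquad \tilde{A} = A_0 + B\left((1+\eps^2)I-A'\right)^{-1}B^\T.
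\]
Since $\|A'\| \leq 1+\lambda' < 1+\eps^2$, expanding the inverse as a geometric series shows that $\tilde{A} \geq A_0$ entrywise. Completing the square gives
\begin{equation} \label{eq_schur}
x^\T(\tilde{A}-I)x = \max_y \left( z^\T(A-I)z - \eps^2\|y\|^2 \right).
\end{equation}
By admissibility and Cauchy--Schwarz,
\[
z^\T(A-I)z \leq \beta\left(|\one^\T x| + \sqrt{n'}\,\|y\|\right)^2 \leq \frac{\beta}{1-\zeta}(\one^\T x)^2 + \eps^2\|y\|^2.
\]
Hence $\tilde{A} \preceq I+\tilde{\beta}J$, where $\tilde{\beta} = \beta/(1-\zeta) = (1+o(1))\beta$. Let $Q$ be obtained from $A_0$ by keeping only the entries inside pairs, and define $\tilde{W}_{ij} = e_i^\T(\tilde{A}-Q)e_j$ for all $i,j \in T$. Then $\tilde{W} \preceq \diag(\eta)+2\tilde{\beta}J$. Moreover, $\tilde{W}_{ij}$ is at least the absolute value of both $o_i^\T(\tilde{A}-Q)o_j$ and $o_i^\T(A_0-Q)o_j$.

Let $Y$ be spanned by the eigenvectors of $A'$ with eigenvalue at most $1-\eps$. By \eqref{eq_cubic}, we have $\tr((I+A')^2) = 2n'-\Delta' \leq 2n'+O(1)$, so the codimension of $Y$ is at most $(2n'+O(1))/(2-\eps)^2 = n'/2+o(\lambda^2)$. Let $U$ be the space of all $z = (x,y) \in \ker G$ with $x \in \operatorname{span}\{o_i : i \in T\}$ and $y \in Y$. Its dimension $d$ satisfies
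\[
d \geq m + \dim Y - r \geq k/2 - o(\lambda^2).
\]
For $z \in U$, the vectors $(x,0)$ and $(0,-y)$ differ by an element of $\ker G$, so the quadratic form of $G$ takes the same value on them. As $\one^\T x = 0$, this gives
\[
x^\T(I-A_0)x \geq y^\T(I-A')y \geq \eps\|y\|^2.
\]
In particular, the map $z \mapsto x$ is injective on $U$. We also have $z^\T(A-I)z = \beta(\one^\T z)^2 \geq 0$, so \eqref{eq_schur} yields
\begin{equation} \label{eq_kernel}
x^\T(I-\tilde{A})x \leq \eps^2\|y\|^2 \leq \eps\, x^\T(I-A_0)x.
\end{equation}

Let $\Pi$ be the matrix, in the basis $(o_i)_{i \in T}$, of the orthogonal projection onto the $d$-dimensional space of these vectors $x$, and let $S = \sum_{i,j}\tilde{W}_{ij}|\Pi_{ij}|$. Note that $(I-Q)o_i = (1+a_i)o_i$ and $2-\tau \leq 1+a_i \leq 3$. Summing \eqref{eq_kernel} over an orthonormal basis of this space gives $(2-\tau)d - S \leq \eps(3d+S)$. Together with Lemma~\ref{key}, this shows that
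\[
(2-\tau-o(1))d \leq S \leq (\tau+o(1))d + (1+o(1))\lambda\sqrt{d}.
\]
Thus $k \leq 2d+o(\lambda^2) \leq 2\lambda^2/(2-2\tau)^2+o(\lambda^2)$, and $\tau$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the upper bound, using the fact that the ratio of consecutive primes tends to $1$. If $k \leq \sqrt{r}$, let $q$ be the least prime with $2q^2 \geq k$ and let $N$ be the largest multiple of $2^{\lceil \log_2 q \rceil}$ with $q^2N \leq r$. Then $q^2N = r-O(q^3) \sim r$, so Lemma~\ref{antipodal} and \eqref{eq_mono} give $\rho(r,2r+k) \leq (1+o(1))\sqrt{k/2}/r$. For any $k = O(r^{3/4})$, let $q$ be the largest prime with $q^2 \leq r$ and let $s = \lceil (k+2)/q \rceil$. The size of the code in Lemma~\ref{plane} exceeds twice its dimension by $sq-2 \geq k$, so
\begin{equation} \label{eq_window}
\rho(r,2r+k) \leq \left(\frac12 + \frac{4k}{r^{3/4}} + o(1)\right)r^{-3/4}.
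\end{equation}
These two estimates prove the upper bound.

If the lower bound fails, then for some fixed $\delta \in (0,1)$ there is a sequence of $[-1,\alpha]$-codes of size $n = 2r+k$ with $\alpha = (1-\delta)\min\{\sqrt{k/2}/r,\ \frac12 r^{-3/4}\}$. Here $\lambda \sim 2\alpha r \to \infty$ and $2\lambda^4/n \leq (1-\delta)^4+o(1)$, so \eqref{eq_standing} holds along a subsequence with $\kappa<1$. Lemma~\ref{constant} gives $k \leq (2+o(1))\alpha^2r^2 \leq ((1-\delta)^2+o(1))k$, a contradiction.

If the last assertion fails, then after deleting points we obtain a sequence of codes with $k = \lceil \eps r^{3/4} \rceil$ and $\alpha \sim \frac12 r^{-3/4}$. Now $\lambda \sim r^{1/4}$ and $\kappa = 1$, so Lemma~\ref{structure} gives $k = o(r^{3/4})$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_jump}]
For the first statement, apply Theorem~\ref{main} with $k = \lfloor (2 \pm \eps)\alpha^2r^2 \rfloor$ for small fixed $\eps>0$. The second follows from \eqref{eq_window} and \eqref{eq_balla}.
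\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Otherwise, there is a sequence of codes along which the sum divided by $(1+\alpha r)^2$ tends to infinity. Since $M(r,1/2)$ is finite, we have $r \to \infty$. Increasing $\alpha$ if necessary, we may assume that $\alpha r \to \infty$ while this ratio still tends to infinity. By \eqref{eq_balla} we have $n \sim 2r$, so $\lambda \sim 2\alpha r$ and \eqref{eq_standing} holds along a subsequence with $\kappa<1$. A pair $i = \{u,v\}$ satisfies $\|u+v\|^2 = 2+2\alpha-2(1-\alpha)a_i \leq 2\eta_i+4\alpha$, and a singleton contributes at most $4$ to the sum. Hence the sum is at most $4H+4\alpha n$, which is $O(\lambda^2)$ by Lemma~\ref{structure}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Take an optimal code of size $n = 2r+k$ and let $t = (n-r)/r > 1$. Since $I-A \preceq G$, we have $\mu_{n-r} \geq 1$, and so $\mu_2 = \dots = \mu_{n-r} = 1$. As $\tr(A) = 0$, the last $r$ eigenvalues have sum at most $-tr$. Since $x^3 \leq 3t^2x+2t^3$ for $x \leq 2t$, their cubes have sum at most $-t^3r$. Therefore
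\[
0 \leq \tr(A^3) \leq (1+\beta n)^3 + tr - 1 - t^3r.
\]
This is the stated inequality, because $\beta = \rho/(1-\rho)$ and $r(t^3-t) = k(r+k)(2r+k)/r^2$.

If $k/r \to \infty$, it follows that $\rho \geq (1-o(1))r^{-2/3}$. For the matching upper bound, we use the codes of Cameron, Goethals, and Seidel \cite{CGS78}: for every prime power $q$, there is a spherical $[-1,q^{-2}]$-code of size $(q+1)(q^3+1)$ in dimension $q(q^2-q+1)$. If $q$ is the largest prime with $q^3 \leq r$, then this code has $(1-o(1))r^{4/3} \geq 2r+k$ points and $q^{-2} \sim r^{-2/3}$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{main} and~\ref{large} determine $\rho(r,2r+k)$ asymptotically for $1 \ll k \ll r^{3/4}$ and for $r \ll k \ll r^{4/3}$. We have not determined the asymptotics between these ranges, except along the sequence in Remark~\ref{rem_dmm}. The natural question is whether the inequality in Theorem~\ref{large} is asymptotically tight for $r^{3/4} \ll k = O(r)$. By its proof, this would require $A$ to be a weighted graph with very few triangles, in the sense that $\tr(A^3) = o(\lambda^3)$, whose second eigenvalue has multiplicity greater than $n/2$.

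Balla \cite{B23} applied \eqref{eq_balla} to $q$-ary codes, using the fact that a $q$-ary code with block length $r$ and distance $(1-1/q)r-j$ yields a spherical $[-1,qj/((q-1)r)]$-code in $\R^{(q-1)r}$. By Corollary~\ref{cor_jump}, such a code has size at most $2(q-1)r+(2+o(1))q^2j^2$, provided that $j \to \infty$ and $qj \leq (1/2-\delta)((q-1)r)^{1/4}$. It would be interesting to know whether binary codes also exhibit a jump at $j \sim r^{1/4}/4$.

\end{document}
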